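\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem~\ref{thm:composition}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\no}{\mathbf{No}}
\newcommand{\on}{\mathbf{On}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\li}{\mathbb{L}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
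\newcommand{\fw}{\mathfrak{w}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bracket}[1]{\R\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\supp}{Supp}

\title{Composition of omega-series without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03C64, 16W60, 26A12}
\keywords{surreal numbers, transseries, composition}

\begin{document}

\begin{abstract}
  Berarducci and Mantova proved that every omega-series can be
  evaluated at every positive infinite surreal number, and that this
  gives the unique composition on omega-series. We give a short proof
  of their theorem. The combinatorics of trees is replaced by a single
  bound on supports, which passes to sums and exponentials and implies
  the required summability by Neumann's lemma. The same method proves
  their more general theorem that every pre-substitution extends to a
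  substitution.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Composition is one of the basic operations on transseries
\cite{Ecalle,vdH,DMM,Schmeling}. The formula defining it is forced,
but one has to show that the infinite sums in that formula exist.
Berarducci and Mantova \cite{BM19} did so for the field
$\bracket{\omega}$ of \textbf{omega-series}, which is generated inside
Conway's field $\no$ of surreal numbers by $\R$ and $\omega$ under the
field operations, $\exp$, $\log$ and infinite sums.

Following \cite[Def.~6.1]{BM19}, we call a map
$\circ:\bracket{\omega}\times\no^{>\R}\to\no$ a \textbf{composition}
if, for all $f,g\in\bracket{\omega}$ and $x\in\no$ with $g,x>\R$:
\begin{enumerate}
\item the map $h\mapsto h\circ x$ fixes the reals and preserves
  $\log$, summability and infinite sums;
\item $f\circ g$ is an omega-series, and
  $(f\circ g)\circ x=f\circ(g\circ x)$;
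\item $\omega\circ x=x$ and $f\circ\omega=f$.
\end{enumerate}
Our aim is a simple proof of their main result \cite[Thm.~6.3]{BM19}.

\begin{mainthm}
  Exactly one composition
  $\circ:\bracket{\omega}\times\no^{>\R}\to\no$ exists. It is already
  determined by $\omega\circ x=x$ and by the rule
  \[
    \Bigl(\sum_{i<\beta}r_ie^{\gamma_i}\Bigr)\circ x
    =\sum_{i<\beta}r_ie^{\gamma_i\circ x}
  \]
  for omega-series in normal form.
\end{mainthm}

The proof in \cite{BM19} builds on ideas of van der Hoeven and
Schmeling \cite{vdH,Schmeling}. It expands $f\circ x$ as a sum indexed
by finite trees, sorts sequences of trees into two types, estimates the
effect of pruning a tree, and ends with a minimal bad sequence
argument. Recent work on Taylor expansions and monotonicity
\cite{BagM,Mantova} takes the resulting composition as given, and
\cite{Mantova} describes its existence as ``technically challenging'',
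referring to \cite{Schmeling,BM19}.

We shall record only where the monomials of $f\circ x$ can lie, and not
how they arise. Fix a reverse well-ordered monoid $W$ of monomials, and
call a number $a>\R$ \textbf{controlled} if each monomial of $a$ has
the form
\[
  \fw\fp,\qquad\text{where }\fw\in W\text{ and }
  1\preceq\fp\preceq a^n\text{ for some }n\in\N.
\]
This property passes at once to exponentials and to sums with a
positive dominant summand, always with the same $W$
(Lemma~\ref{lem:closure}). The main point is that it also yields
summability: \emph{if $a_i-a_j$ is controlled for all $i<j$, then
  $\sum_ie^{a_i}$ exists} (Lemma~\ref{lem:summability}). This
statement involves neither substitutions nor ranks, and its proof, in
Section~\ref{sec:summability}, takes about a page. The composition is
then built by a direct induction, whose hypothesis is that
$\gamma\circ x$ is controlled whenever $\gamma$ is positive and purely
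infinite. In Section~\ref{sec:pre}, which is not needed for
Theorem~\ref{thm:composition}, we also recover the extension theorem
for arbitrary pre-substitutions \cite[Thm.~5.22]{BM19}.

No result of \cite{BM19} is used. We assume the standard description of
$\no$ as a field of series with an exponential, Neumann's lemma, and
the fact from \cite{BM18} that a positive infinite number has an
iterated logarithm comparable to a log-atomic number. All three are
also assumed in the original proof.

Several ingredients have earlier sources. The definitions of
substitution and pre-substitution, and the plan of extending from
log-atomic numbers by transfinite induction, come from \cite{BM19};
Propositions~\ref{prop:generation} and~\ref{prop:logs} are variants of
statements proved there. The inequality $1\preceq\fp\preceq a^n$ is
akin to the pruning estimate \cite[Prop.~9.20]{BM19}. Obtaining
summability from a uniform bound on supports is a familiar method, see
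for instance \cite{DHK}. Bounds that allow an additional factor of slow
growth occur, under the name of near-supports, in Bagayoko's work on
hyperseries \cite{Bagayoko}; we have not compared the definitions in
detail, and we claim no novelty for the shape of our bound. What is
new, to our knowledge, is Lemma~\ref{lem:summability} and its use in
place of the trees, together with Proposition~\ref{prop:pre}.

\section{Preliminaries}

We work in NBG. Supports and index sets of families are always sets.

\subsection{Surreal numbers}

For $a,b\in\no$, write $a\preceq b$ if $|a|\leq n|b|$ for some
$n\in\N$, $a\prec b$ if $n|a|<|b|$ for all $n\in\N$, and $a\asymp b$ if
$a\preceq b\preceq a$. A totally ordered set is \textbf{reverse
  well-ordered} if it contains no strictly increasing infinite
sequence. In such a set, every sequence has a weakly decreasing
subsequence.

\begin{fact}[\cite{Conway,Gonshor,DE}; see also \cite{BM18}]
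  \label{fact:no}
  The following hold.
  \begin{enumerate}
  \item There is a multiplicative group $\M\subseteq\no^{>0}$ of
    \textbf{monomials} such that $\no$ is the ordered field of Hahn
    series $a=\sum_{\m\in\M}a_\m\m$, with real coefficients, whose
    \textbf{support} $\supp(a)=\{\m:a_\m\neq0\}$ is a reverse
    well-ordered set.
  \item The real exponential extends to an increasing isomorphism
    $a\mapsto e^a$ from $(\no,+)$ onto $(\no^{>0},\cdot)$, with inverse
    $\log$. If $a>\R$, then $a^n\prec e^a$ for all $n\in\N$.
  \item $\M=e^{\J}$, where $\J$ is the class of \textbf{purely
      infinite} numbers, namely those whose monomials are all $\succ1$.
  \item For $\eps\prec1$ we have $e^\eps=\sum_{n\geq0}\eps^n/n!$ and
    $\log(1+\eps)=\sum_{n\geq1}(-1)^{n+1}\eps^n/n$.
  \end{enumerate}
\end{fact}

Thus each surreal number has a unique \textbf{normal form}
$\sum_{i<\beta}r_ie^{\gamma_i}$, where $\beta$ is an ordinal, the $r_i$
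are non-zero reals, and the \textbf{exponents} $\gamma_i\in\J$ are
strictly decreasing. We also write $a=a^\up+a^=+a^\dn$ with
$a^\up\in\J$, $a^=\in\R$ and $a^\dn\prec1$. Then
\begin{equation}
  \label{eq:exp}
  e^a=e^{a^\up}e^{a^=}\sum_{n\in\N}\frac{(a^\dn)^n}{n!},\qquad
  e^a\asymp e^{a^\up},\qquad
  \supp(e^a)=e^{a^\up}\supp(e^{a^\dn}).
\end{equation}

\subsection{Summability}

A family in $\no$ is \textbf{summable} if the union of its supports is
reverse well-ordered and each monomial occurs in only finitely many of
its members. Its sum is then computed coefficientwise. We use freely
that summable families can be regrouped, multiplied termwise by reals,
and multiplied with one another.

\begin{rem}
  \label{rem:criterion}
  If a family $(y_i)_{i<\beta}$ indexed by an ordinal is not summable,
  there are indices $i_0<i_1<\cdots$ and monomials
  $\n_k\in\supp(y_{i_k})$ with $\n_0\preceq\n_1\preceq\cdots$. Indeed,
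  either one monomial occurs infinitely often, or the union of the
  supports contains a strictly increasing sequence, of which each
  single support contains only finitely many terms. In both cases
  infinitely many indices are involved, and we pass to a subsequence
  along which they increase.
\end{rem}

\begin{fact}[Neumann's lemma \cite{Neumann}]
  \label{fact:neumann}
  Let $A,B$ be reverse well-ordered subsets of a multiplicative ordered
  abelian group. Then $AB$ is reverse well-ordered. If all elements of
  $A$ are $\leq1$, then the monoid $\langle A\rangle$ generated by $A$
  is reverse well-ordered.
\end{fact}

\section{Transseries}

\subsection{Log-atomic numbers}

Let $\log_n$ be the $n$-th iterate of $\log$. A number $\lambda>\R$ is
\textbf{log-atomic} if $\log_n(\lambda)\in\M$ for all $n\in\N$. These
numbers form a class $\li$, which contains $\omega$.

\begin{fact}[{\cite[Prop.~5.8]{BM18}}]
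  \label{fact:levels}
  For every surreal $x>\R$ there are $k\in\N$ and $\lambda\in\li$ with
  $\log_k(x)\asymp\lambda$.
\end{fact}

Given $\Delta\subseteq\li$ with $\log(\Delta)\subseteq\Delta$, let
$\bracket{\Delta}$ be the closure of $\R\cup\Delta$ in $\no$ under the
field operations, $\exp$, $\log$ and sums of summable families. For
$\Delta=\{\log_n(\omega):n\in\N\}$ this is $\bracket{\omega}$.

\subsection{Inductive generation of the exponents}

Assume that $\Delta$ is a set.

\begin{defn}
  Let $E_0$ be the set of finite $\R$-linear combinations of elements
  of $\Delta$, let
  \[
    E_{\alpha+1}:=\{f\in\J:\text{all exponents of }f\text{ lie in }
    E_\alpha\},
  \]
  and take unions at limit ordinals. Put
  $E:=\bigcup_{\alpha\in\on}E_\alpha$.
\end{defn}

Since $\lambda=e^{\log(\lambda)}$ for $\lambda\in\Delta$, we have
$E_0\subseteq E_1$. The passage from $E_\alpha$ to $E_{\alpha+1}$
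respects inclusions, so by induction the sets $E_\alpha$ form an
increasing chain of $\R$-linear subspaces of $\J$. In particular, the
exponents of an element of $E_\alpha$ lie in $E_\alpha$.

\begin{prop}
  \label{prop:generation}
  $\bracket{\Delta}$ consists of the numbers whose exponents all lie in
  $E$, and $\bracket{\Delta}\cap\J=E$.
\end{prop}

\begin{proof}
  Let $K$ be the class of these numbers. As $e^E$ is a group, $K$ is a
  field; it contains $\R\cup\Delta$ and is closed under sums. Every
  subset of $E$ lies in some $E_\alpha$, so $K\cap\J=E$. Hence $K$ is
  closed under $\exp$ by \eqref{eq:exp}. A positive $f\in K$ has the
  form $re^\gamma(1+\eps)$ with $r\in\R^{>0}$, $\gamma\in E$ and
  $\eps\in K$ infinitesimal, so
  $\log(f)=\gamma+\log(r)+\log(1+\eps)\in K$. Therefore
  $\bracket{\Delta}\subseteq K$. Conversely, $\bracket{\Delta}$
  contains each $E_\alpha$ by induction, and so it contains $K$.
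\end{proof}

\section{Substitutions}

\begin{defn}
  A \textbf{substitution} is a map $c:\bracket{\Delta}\to\no$ that
  fixes the reals, satisfies $c(f)>0$ and $c(\log(f))=\log(c(f))$ for
  $f>0$, and sends every summable family $(f_i)$ to a summable family,
  with $c(\sum_if_i)=\sum_ic(f_i)$.
\end{defn}

\begin{rem}
  \label{rem:substitution}
  A substitution is additive and preserves positivity and $\exp$, so it
  is an embedding of ordered fields. In particular, on normal forms it
  satisfies
  \begin{equation}
    \label{eq:rule}
    c\Bigl(\sum_{i<\beta}r_ie^{\gamma_i}\Bigr)
    =\sum_{i<\beta}r_ie^{c(\gamma_i)}.
  \end{equation}
  The class on which two substitutions agree is a field containing $\R$
  and closed under $\exp$, $\log$ and sums. Hence a substitution is
  determined by its values on $\Delta$, and a substitution on
  $\bracket{\omega}$ by its value at $\omega$.
\end{rem}

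\subsection{Controlled numbers}

For $a>\R$, let
\[
  P(a):=\{\fp\in\M:1\preceq\fp\preceq a^n\text{ for some }n\in\N\}.
\]
This is a convex submonoid of $\M$ with least element $1$. Its elements
are all $\prec e^a$, and $P(a)\subseteq P(b)$ whenever $a\preceq b$.

For the rest of this section, fix a set $W\subseteq\M$ which is a
reverse well-ordered monoid.

\begin{defn}
  A number $a$ is \textbf{controlled} (by $W$) if $a>\R$ and
  \[
    \supp(a)\subseteq W\cdot P(a).
  \]
\end{defn}

It is enough to check the inclusion for $\supp(a^\dn)$, since the other
monomials of $a$ belong to $P(a)$.

\begin{lem}
  \label{lem:closure}
  We have:
  \begin{enumerate}
  \item if $a$ is controlled, then
    $\supp(e^{\pm a^\dn})\subseteq W\cdot P(a)$, and $e^a$ is
    controlled;
  \item if $(b_i)_{i<\beta}$ is a non-empty summable family of
    controlled numbers with $b_i\prec b_0$ for $i>0$, and the $r_i$ are
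    reals with $r_0>0$, then $\sum_ir_ib_i$ is controlled.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) Since $W\cdot P(a)$ is a monoid, the inclusion follows from the
  Taylor series of $\exp$. The monoid $P(e^a)$ contains both
  $e^{a^\up}$ and $P(a)$, so $e^a$ is controlled by \eqref{eq:exp}.

  (2) The sum $b$ is positive and $b\asymp b_0$. Hence $b>\R$ and
  $P(b_i)\subseteq P(b)$ for all $i$.
\end{proof}

\begin{lem}[Summability]
  \label{lem:summability}
  Let $(a_i)_{i<\beta}$ be a family of surreal numbers, indexed by an
  ordinal, such that $a_i-a_j$ is controlled whenever $i<j<\beta$. Then
  $(e^{a_i})_{i<\beta}$ is summable.
\end{lem}

The proof, which uses nothing from the intervening sections, is given
in Section~\ref{sec:summability}.

\subsection{Extending maps with controlled values}

\begin{thm}
  \label{thm:extension}
  Let $\Delta\subseteq\li$ be a set closed under $\log$, and let
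  $c_0:\Delta\to\no$ take controlled values. Suppose that
  $c_0(\log(\lambda))=\log(c_0(\lambda))$ for all $\lambda\in\Delta$,
  and that $c_0(\lambda)\prec c_0(\mu)$ whenever $\lambda<\mu$. Then
  $c_0$ extends to a unique substitution $c:\bracket{\Delta}\to\no$.
\end{thm}

\begin{proof}
  Uniqueness holds by Remark~\ref{rem:substitution}. For existence, we
  construct by induction on $\alpha$ compatible $\R$-linear maps
  $c:E_\alpha\to\no$ such that:
  \begin{itemize}
  \item[(a)] $c(\gamma)$ is controlled for every positive
    $\gamma\in E_\alpha$;
  \item[(b)] equation \eqref{eq:rule} holds for all elements of
    $E_\alpha$.
  \end{itemize}
  Note that if $(\gamma_i)_{i<\beta}$ is strictly decreasing in
  $E_\alpha$, then (a) says that
  $c(\gamma_i)-c(\gamma_j)=c(\gamma_i-\gamma_j)$ is controlled, and in
  particular $>\R$, for $i<j$. By Lemma~\ref{lem:summability},
  \begin{equation}
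    \label{eq:summable}
    (e^{c(\gamma_i)})_{i<\beta}\text{ is summable, and }
    e^{c(\gamma_i)}\succ e^{c(\gamma_j)}\text{ for }i<j.
  \end{equation}

  On $E_0$, let $c$ be the linear extension of $c_0$. Then (a) follows
  from Lemma~\ref{lem:closure}(2), and (b) from
  $c_0(\lambda)=e^{c_0(\log(\lambda))}$. At limit stages we take the
  union.

  Given $c$ on $E_\alpha$, define it on $E_{\alpha+1}$ by
  \eqref{eq:rule}. The sums exist by \eqref{eq:summable}. The new map
  is linear and extends the old one by (b), so it again satisfies (b).
  If $\gamma=\sum_ir_ie^{\gamma_i}\in E_{\alpha+1}$ is positive, then
  $r_0>0$, and all the $\gamma_i$ are positive because $\gamma\in\J$.
  Thus each $e^{c(\gamma_i)}$ is controlled by (a) and
  Lemma~\ref{lem:closure}(1), and $c(\gamma)$ is controlled by
  \eqref{eq:summable} and Lemma~\ref{lem:closure}(2). This completes
  the induction.

  By Proposition~\ref{prop:generation} and \eqref{eq:summable}, formula
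  \eqref{eq:rule} now extends $c$ from $E$ to a linear map on
  $\bracket{\Delta}$ fixing $\R$. Let $(f_j)$ be a summable family in
  $\bracket{\Delta}$, and write $f_j=\sum_ir_{ij}e^{\gamma_i}$ with a
  common strictly decreasing family $(\gamma_i)$ in $E$. For each $i$,
  only finitely many $r_{ij}$ are non-zero, so
  $(r_{ij}e^{c(\gamma_i)})_{i,j}$ is summable by \eqref{eq:summable}.
  Summing it in the two possible orders shows that $\sum_jc(f_j)$
  exists and equals $c(\sum_jf_j)$.

  Since $c$ is additive on $E$, it is multiplicative on the monomials
  $e^E$, and hence on their sums. Finally, let $f\in\bracket{\Delta}$.
  We have $c(f^\dn)\prec1$, because $e^{c(\gamma)}\prec1$ for negative
  $\gamma\in E$. Applying $c$ to \eqref{eq:exp}, we get
  \[
    c(e^f)=e^{c(f^\up)}e^{f^=}\sum_{n\in\N}\frac{c(f^\dn)^n}{n!}
    =e^{c(f)}.
  \]
  So $c$ preserves $\exp$, and therefore positivity and $\log$.
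\end{proof}

\section{Composition}

To substitute $x$ for $\omega$, it remains to find one monoid that
controls all the iterated logarithms of $x$.

\begin{prop}
  \label{prop:logs}
  For every surreal $x>\R$, the set
  $A_x:=\bigcup_{n\in\N}\supp(\log_n(x)^\dn)$ is reverse well-ordered.
\end{prop}

\begin{proof}
  Taking one more logarithm in Fact~\ref{fact:levels}, we find $k$ such
  that $\log_k(x)=\mu_0+\eps_0$ with $\mu_0\in\li$ and
  $\eps_0\preceq1$. Put $\mu_n:=\log_n(\mu_0)$ and
  $\eps_n:=\log_{k+n}(x)-\mu_n$, so that
  \[
    \eps_{n+1}=\log(1+\eps_n/\mu_n).
  \]
  The monomials $\fq_n:=(\mu_0\cdots\mu_{n-1})^{-1}$ decrease from
  $\fq_0=1$. By Neumann's lemma, they generate, together with
  $\supp(\eps_0)$, a reverse well-ordered monoid $V$.

  We claim that $\supp(\eps_n)\subseteq\fq_nV$. This is clear for
  $n=0$. If it holds for $n$, then
  $\supp(\eps_n/\mu_n)\subseteq\fq_{n+1}V$. The latter set consists of
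  infinitesimals and is closed under products, so it contains
  $\supp(\eps_{n+1})$ by the Taylor series of $\log$. Thus $A_x$ lies
  in the union of $V$ and the finitely many sets $\supp(\log_n(x))$
  with $n<k$.
\end{proof}

\begin{thm}
  \label{thm:composition}
  Exactly one composition
  $\circ:\bracket{\omega}\times\no^{>\R}\to\no$ exists. For each
  $x>\R$, the map $f\mapsto f\circ x$ is the only map
  $\bracket{\omega}\to\no$ that sends $\omega$ to $x$ and satisfies
  \eqref{eq:rule}.
\end{thm}

\begin{proof}
  Let $\Delta=\{\log_n(\omega):n\in\N\}$ and $x>\R$. The monoid
  $W:=\langle A_x\rangle$ is reverse well-ordered by
  Proposition~\ref{prop:logs} and Neumann's lemma, and it controls
  every $\log_n(x)$. As $\log_{n+1}(x)\prec\log_n(x)$,
  Theorem~\ref{thm:extension} extends the map
  $\log_n(\omega)\mapsto\log_n(x)$ to a substitution $c^x$. Define
  $f\circ x:=c^x(f)$.

  Let $g>\R$ be an omega-series. The elements $f$ with
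  $c^g(f)\in\bracket{\omega}$ form a field which contains
  $\R\cup\{\omega\}$ and is closed under $\exp$, $\log$ and sums, so
  $c^g$ maps $\bracket{\omega}$ into itself. Moreover $g\circ x>\R$,
  since $c^x$ is increasing and fixes $\R$. Now $f\mapsto c^x(c^g(f))$
  and $c^{g\circ x}$ are substitutions with the same value at $\omega$,
  so they are equal; this is associativity. For the same reason
  $c^\omega$ is the identity. Hence $\circ$ is a composition.

  Let $d$ be any map satisfying \eqref{eq:rule} with $d(\omega)=x$.
  From $d(\log_n(\omega))=e^{d(\log_{n+1}(\omega))}$ we see that
  $d=c^x$ on $\Delta$. By \eqref{eq:rule}, the two maps then agree on
  $E_0$, inductively on every $E_\alpha$, and finally on
  $\bracket{\omega}$. Since substitutions satisfy \eqref{eq:rule}, this
  also shows that there is no other composition.
\end{proof}

\section{Arbitrary pre-substitutions}
\label{sec:pre}

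We now check that Theorem~\ref{thm:extension} covers the general
setting of \cite{BM19}.

\begin{defn}[{\cite[Def.~5.4]{BM19}}]
  Let $\Delta\subseteq\li$ be a class closed under $\log$. A
  \textbf{pre-substitution} is a map $c_0:\Delta\to\no^{>0}$ such that:
  \begin{enumerate}
  \item $c_0$ commutes with $\log$, and $\lambda<\mu$ implies
    $c_0(\lambda)\prec c_0(\mu)$;
  \item $(c_0(\lambda_i))_{i\in\N}$ is summable whenever
    $\lambda_0>\lambda_1>\cdots$;
  \item $(c_0(\lambda_i)^{-1})_{i\in\N}$ is summable whenever
    $\lambda_0<\lambda_1<\cdots$.
  \end{enumerate}
\end{defn}

Its values are $>\R$, as
$c_0(\lambda)\succ c_0(\log(\lambda))=e^{c_0(\log_2(\lambda))}>1$.

\begin{prop}
  \label{prop:pre}
  If $c_0:\Delta\to\no$ is a pre-substitution and $\Delta$ is a set,
  then a single reverse well-ordered monoid controls all the values of
  $c_0$.
\end{prop}

\begin{proof}
  Choose a well-ordering $\lhd$ of $\Delta$, and define recursively
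  \[
    A_\lambda:=\supp(c_0(\lambda)^\dn)\setminus
    \bigcup_{\mu\lhd\lambda}A_\mu\cdot P(c_0(\lambda)),\qquad
    A:=\bigcup_{\lambda\in\Delta}A_\lambda.
  \]
  Then $\supp(c_0(\lambda)^\dn)\subseteq A\cdot P(c_0(\lambda))$ for
  all $\lambda$. So we may take $W=\langle A\rangle$, provided that $A$
  is reverse well-ordered.

  Suppose that $\m_0\prec\m_1\prec\cdots$ with $\m_i\in A_{\lambda_i}$.
  Each $A_\lambda$ contains only finitely many $\m_i$. Passing to a
  subsequence, we may assume that $(\lambda_i)$ is strictly increasing
  for $\lhd$ and strictly monotone for $<$. By (2) it cannot be
  decreasing. Put $y_i:=c_0(\lambda_i)$. By (3) and Neumann's lemma,
  the supports of the $y_i^{-1}$ generate a reverse well-ordered monoid
  $V$. If $t_i$ is the leading term of $y_i$, the expansion
  \[
    y_i=t_i\sum_{n\in\N}(1-t_iy_i^{-1})^n,
  \]
  also used in \cite[Lem.~9.1]{BM19}, shows that
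  $\supp(y_i)\subseteq V\cdot P(y_i)$. Write $\m_i=\fv_i\fp_i$ with
  $\fv_i\in V$ and $\fp_i\in P(y_i)$, and choose $i<j$ with
  $\fv_j\preceq\fv_i$. Then $1\prec\m_j/\m_i\preceq\fp_j$, so
  $\m_j\in A_{\lambda_i}\cdot P(y_j)$. This contradicts
  $\m_j\in A_{\lambda_j}$.
\end{proof}

\begin{thm}
  Every pre-substitution $c_0:\Delta\to\no$ is the restriction of
  exactly one substitution $c:\bracket{\Delta}\to\no$.
\end{thm}

\begin{proof}
  If $\Delta$ is a set, combine Proposition~\ref{prop:pre} and
  Theorem~\ref{thm:extension}. In general, consider the fields
  $\bracket{\Delta'}$ for the subsets $\Delta'\subseteq\Delta$ closed
  under $\log$. Any set of elements of their union lies in one of them,
  so the union is $\bracket{\Delta}$. The substitutions on these fields
  are compatible by uniqueness, and together they form the required
  substitution.
\end{proof}

\section{Proof of the summability lemma}
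\label{sec:summability}

By Remark~\ref{rem:criterion}, it suffices to treat families indexed by
$\N$. Throughout this section, let $(a_i)_{i\in\N}$ be such that
$a_i-a_j$ is controlled by $W$ for all $i<j$. In particular, the
sequence is decreasing. Put
\[
  P_k:=P(a_k-a_{k+1}),\qquad
  P_\infty:=\{\fp\in\M:\fp\in P_k\text{ for infinitely many }k\}.
\]
The class $P_\infty$ is convex, has least element $1$ and is closed
under squaring, so $P_\infty\cup P_\infty^{-1}$ is a convex subgroup of
$\M$.

\subsection{Neumann's lemma in a quotient}

The union of the supports of the $a_i^\dn$ need not be reverse
well-ordered, but we shall see that it becomes so modulo this subgroup.

\begin{lem}
  \label{lem:quotient}
  Let $\fu_i\in\supp(e^{a_i^\dn})$ for $i\in\N$, with
  $\fu_0\prec\fu_1\prec\cdots$. Then there is $m\in\N$ such that
  $\fu_i/\fu_m\in P_\infty$ for all $i\geq m$.
\end{lem}

\begin{proof}
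  Let $S:=\bigcup_i\supp(a_i^\dn)$, let $G$ be the group generated by
  $S$, and let $H:=G\cap(P_\infty\cup P_\infty^{-1})$. We claim that
  the image of $S$ in the ordered group $G/H$ is reverse well-ordered.

  If not, take $\fs_0\prec\fs_1\prec\cdots$ in $S$, pairwise distinct
  modulo $H$. Each $\supp(a_i)$ contains only finitely many $\fs_n$. So
  we may assume that none lies in $\supp(a_0)$, and the least $k_n$
  with $\fs_n\in\supp(a_{k_n+1})$ tends to infinity with $n$. Since
  $\fs_n$ does not occur in $a_{k_n}$, it occurs in the controlled
  number $a_{k_n}-a_{k_n+1}$. Hence
  \[
    \fs_n=\fw_n\fp_n\qquad\text{with }\fw_n\in W,\ \fp_n\in P_{k_n}.
  \]
  Passing to a subsequence, we may assume that $(\fw_n)$ is weakly
  decreasing, and so $(\fp_n)$ is increasing. By convexity,
  $\fp_1\in P_{k_n}$ for all $n\geq1$, whence $\fp_1\in P_\infty$. But
  then $1\prec\fs_1/\fs_0\preceq\fp_1/\fp_0\preceq\fp_1$ gives
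  $\fs_1/\fs_0\in H$, a contradiction.

  By the claim and Neumann's lemma in $G/H$, the image of
  $\langle S\rangle$ is reverse well-ordered. The $\fu_i$ lie in
  $\langle S\rangle$ and their images are weakly increasing, so these
  images are eventually constant, as required.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Lemma~\ref{lem:summability}]
  Suppose that $(e^{a_i})_{i\in\N}$ is not summable. The hypothesis
  passes to subsequences, so by Remark~\ref{rem:criterion} we may
  assume from the outset that there are $\n_i\in\supp(e^{a_i})$ with
  $\n_0\preceq\n_1\preceq\cdots$. By \eqref{eq:exp},
  $\n_i=e^{a_i^\up}\fu_i$ with $\fu_i\in\supp(e^{a_i^\dn})$, and
  \begin{equation}
    \label{eq:gap}
    \fu_j/\fu_i\succeq e^{a_i-a_j}\succ1\qquad\text{for all }i<j.
  \end{equation}

  Let $m$ be given by Lemma~\ref{lem:quotient}. For $j>m$ we have
  $e^{a_j^\dn}=e^{a_m^\dn}e^{-(a_m-a_j)^\dn}$, so by
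  Lemma~\ref{lem:closure}(1) we can write
  \[
    \fu_j=\fv_j\fp_j\qquad\text{with }
    \fv_j\in W\cdot\supp(e^{a_m^\dn}),\ \fp_j\in P(a_m-a_j).
  \]
  The set $W\cdot\supp(e^{a_m^\dn})$ is reverse well-ordered, so there
  is $i>m$ such that $\fv_j\preceq\fv_i$ for all $j>m$.

  As $\fu_i/\fu_m\in P_\infty$, we can choose $j>i$ with
  $\fu_i/\fu_m\in P_{j-1}\subseteq P(a_i-a_j)$. By \eqref{eq:gap},
  \[
    e^{a_m-a_i}\preceq\fu_i/\fu_m\prec e^{a_i-a_j}.
  \]
  Thus $a_m-a_i<a_i-a_j$, so $a_m-a_j<2(a_i-a_j)$, and therefore
  $\fp_j\in P(a_i-a_j)$. It follows that
  \[
    \frac{\fu_j}{\fu_i}=\frac{\fv_j}{\fv_i}\cdot\frac{\fp_j}{\fp_i}
    \preceq\fp_j\prec e^{a_i-a_j},
  \]
  contradicting \eqref{eq:gap}.
\end{proof}

\begin{rem}
  The lower bound $1\preceq\fp$ in the definition of $P(a)$ cannot be
  relaxed to $a^{-n}\preceq\fp$. Let $\ell_k=\log_k(\omega)$ and
  $a_j=-\sum_{k\leq j}(\ell_k+\ell_k^{-1})$. The differences $a_i-a_j$,
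  for $i<j$, satisfy the relaxed condition with $W=\{1\}$. However,
  $\n_j=e^{-\ell_0-\dots-\ell_j}\ell_j^{-2}$ lies in $\supp(e^{a_j})$
  and $\n_{j+1}/\n_j=\ell_j/\ell_{j+1}^2\succ1$, so
  $(e^{a_j})_{j\in\N}$ is not summable.
\end{rem}

\end{document}
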